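\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\un}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\oZ}{\overline Z}
\newcommand{\uZ}{\underline Z}
\newcommand{\rr}{\mathfrak r}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assumptionA1}{Assumption A1}
\newtheorem*{assumptionA2}{Assumption A2}

\title{Scaling limits of population processes in random environment\\ beyond explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Galton--Watson processes whose reproduction law depends on the population size and on an i.i.d.\ environment. Bansaye, Caballero and M\'el\'eard proved that convergence of the one-step characteristics implies convergence to a continuous state branching process with interaction in a L\'evy environment, provided that the limit is conservative or that its drift satisfies an Osgood-type condition. We replace these provisos by a necessary and sufficient condition: the characteristics determine the limit if and only if infinity is not a regular boundary. In the regular case the limit can be absorbed, be reflected, or fail to exist, and every limit point is the reflected process with time inserted at infinity. We then give three sharp integral tests, none of which involves the environment. The first describes the reproduction tails for which convergence holds for every interaction. The second describes the bounds on the competition under which it holds for every tail. The third settles the logistic case.
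\end{abstract}

\section{Introduction}

This paper is about the scaling limits of population models which may explode. For each $N\geq1$ we consider a chain
\begin{equation}\label{chain}
Z^N_{k+1}=\sum_{i=1}^{Z^N_k}L^N_{i,k}(Z^N_k,E^N_k),
\end{equation}
where the offspring numbers are i.i.d.\ given the current size and the environment $E^N_k$. Space is rescaled by $N$ and time by $v_N\to\infty$.

For Galton--Watson processes the limits are the continuous state branching processes (CSBP), and convergence of a characteristic triplet is all that is needed \cite{Lamp,Grim}. Random environments were added in \cite{Kurtz,BS} and interactions in \cite{DP}. Bansaye, Caballero and M\'el\'eard \cite{BCM} treat both at once, without moment conditions. Under two assumptions on the one-step transitions, called {\bf A1} and {\bf A2}, they prove tightness in $[0,\infty]$ and show that limit points solve the equation of the CSBP with interaction in a L\'evy environment of \cite{PP,HLX}. Their general convergence theorem \cite[Theorem 2.5]{BCM} then requires uniqueness for this equation. They obtain it in two cases: when the limit is conservative \cite[Theorem 4.7]{BCM}, and under a one-sided Osgood condition {\bf A3} on the drift \cite[Theorem 4.5]{BCM}. This leaves out, for instance, an explosive CSBP in a Brownian environment with no interaction.

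One would like {\bf A1} and {\bf A2} to be enough in all cases. We show that they are not, and we determine when they are. Call $\infty$ \emph{regular} if the limiting equation can both reach it and leave it. If $\infty$ is not regular, {\bf A1} and {\bf A2} imply convergence to the process absorbed at $\infty$. If it is regular, chains with the same limiting characteristics can have different limits (Theorem \ref{main}). There is then a unique reflected solution, and we characterize the chains which converge to it (Theorem \ref{reflected}).

It remains to decide whether $\infty$ is regular. Let $g$ be the interaction, so that its contribution to the drift is $zg(z)$, and let $\nu_D$ be the jump measure of the reproduction. We prove that $\infty$ is non-regular \emph{for every $g$} if and only if
\begin{equation}\label{test1}
\int_1^\infty\frac{dz}{z\sqrt{\cV(z)}}=\infty,\qquad\text{where}\quad \cV(z)=1+z\int_0^\infty\frac{r^2}{r^2+z^2}\,\nu_D(dr)
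\end{equation}
(Theorem \ref{tail}). Given a non-decreasing function $\kappa\geq1$, it is non-regular \emph{for every $\nu_D$} and every $g$ with $g\geq-\kappa$ near infinity if and only if
\begin{equation}\label{test2}
\int_2^\infty\sqrt{\frac{\log z}{\kappa(z)}}\,\frac{dz}{z}=\infty
\end{equation}
(Theorem \ref{comp}). Thus {\bf A3} can be dropped if $\nu_D((r,\infty))=O((\log r)^2/r)$, or if $g(z)\geq-C(\log z)^3$ for large $z$, and neither exponent can be increased. For logistic competition we give an explicit test for each $\nu_D$ (Theorem \ref{logistic}).

Convergence up to the explosion time is covered in great generality by Gradinaru and Haugomat \cite{GH}, in a local Skorokhod topology which ignores what happens afterwards. Regular behavior at infinity was found by Foucart \cite{F} for the logistic CSBP. Foucart and Rebotier \cite{FR} recently extended his analysis to drifts of L\'evy--Khintchine form. Both papers work without environment and rely on Laplace duality. They construct an extension as a limit of non-explosive processes, an idea that we borrow, and show that it spends no time at infinity in the logistic and regularly varying cases. Our results need no structure on $g$, allow negative jumps, and concern all extensions and their discrete approximations. In a random environment, explosion criteria were known for logistic competition with a Brownian environment and a subordinator mechanism \cite{LP}, and for power competition with stable-like jumps \cite{MZ}. Coming down from infinity without explosion is studied in \cite{Reb}.

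Our main tool is a level crossing inequality in which $g$ does not appear (Proposition \ref{cross}). It replaces the classical fact that the scale and speed densities of a diffusion have a product which does not depend on the drift.

\medskip\noindent{\bf Organization of the paper}\\
Section \ref{general} contains the model, the convergence criterion and the description of the regular case. Section \ref{sectail} is devoted to \eqref{test1}. Section \ref{seccomp} deals with \eqref{test2} and the logistic case. Section \ref{persp} says what is left open. The Appendix contains a comparison argument and the construction of the discrete examples.

\medskip\noindent{\bf Notation}\\
The space $[0,\infty]$ carries the metric $|e^{-z}-e^{-z'}|$. The symbol $\Rightarrow$ denotes convergence in law in $\mathbb D([0,\infty),[0,\infty]\times\R)$. The letters $C$ and $\delta$ denote positive constants which may change from line to line. Statements of \cite{BCM} are numbered as in its arXiv version.

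\section{A criterion for convergence in law}\label{general}

\subsection{The discrete model and the limiting equation}

Let $(E^N_k)_{k\geq0}$ be i.i.d.\ with values in $(-1,\infty)$ and put $S^N_k=E^N_0+\dots+E^N_{k-1}$. Let $L^N_{i,k}$ be i.i.d.\ copies of a measurable $\N$-valued random field $L^N(n,w)$. Let $Z_0\in[0,\infty)$ be a random variable, all these objects being independent. We define $Z^N$ by \eqref{chain} with $Z^N_0=[NZ_0]$, and set
$$X^N_t=\big(Z^N_{[v_Nt]}/N,\ S^N_{[v_Nt]}\big).$$

Fix $\alpha_D,\alpha_E\in\R$, $\sigma_D,\sigma_E\geq0$, and measures $\nu_D$ on $(0,\infty)$ and $\nu_E$ on $(-1,\infty)\setminus\{0\}$ which integrate $1\wedge x^2$. For $u\geq0$ let
\begin{align*}
\gamma^D_u&=\alpha_Du-\tfrac12\sigma_D^2u^2+\int(1-e^{-ur}-ur\un_{r\leq1})\,\nu_D(dr),\\
\gamma^E_u&=\alpha_Eu-\tfrac12\sigma_E^2u^2+\int(1-e^{-uw}-uw\un_{|w|\leq1/2})\,\nu_E(dw).
\end{align*}
An \emph{interaction} is a locally Lipschitz function $g$ on $[0,\infty)$ such that $zg(z)e^{-z}\to0$ as $z\to\infty$. For integers $j\geq1$ and $\ell\geq0$ put
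$$G_{j,\ell}(z)=-e^{-jz}\big(jzg(z)+z\gamma^D_j+\gamma^E_{jz+\ell}-\gamma^E_\ell\big).$$
This function is continuous and tends to $0$ at infinity. The assumptions of \cite[Section 4]{BCM} can be written as follows.

\begin{assumptionA1}
$v_N\to\infty$, and $S^N_{[v_N\cdot]}$ converges in law to the L\'evy process $Y$ with $\E(e^{-uY_t})=e^{-t\gamma^E_u}$.
\end{assumptionA1}

\begin{assumptionA2}
For all integers $j\geq1$ and $\ell\geq0$,
$$\sup_{z\in\N/N}\Big|v_N\,\E\Big(\big(e^{-jZ^N_1/N}-e^{-jz}\big)e^{-\ell E^N_0}\,\Big|\,Z^N_0=Nz\Big)-G_{j,\ell}(z)\Big|\underset{N\to\infty}{\longrightarrow}0.$$
\end{assumptionA2}

A \emph{noise} consists of two Brownian motions $B^D,B^E$ and two Poisson measures $M^D,M^E$ with intensities $ds\,d\theta\,\nu_D(dr)$, $\theta>0$, and $ds\,\nu_E(dw)$. They are independent and are taken with respect to a common filtration $(\mathcal F_t)$. We realize $Y$ through its L\'evy--It\^o decomposition in terms of $B^E$ and $M^E$. The limiting equation is
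\begin{equation}\label{sde}
\begin{split}
Z_t=Z_0&+\int_0^tZ_s(\alpha_D+g(Z_s))\,ds+\int_0^tZ_{s-}\,dY_s+\sigma_D\int_0^t\sqrt{Z_s}\,dB^D_s\\
&+\int_0^t\!\!\iint r\un_{\theta\leq Z_{s-}}\big(\un_{r\leq1}\widetilde M^D+\un_{r>1}M^D\big)(ds,d\theta,dr).
\end{split}
\end{equation}
It has a unique non-negative strong solution up to the explosion time $\zeta$ \cite[Theorem 1]{PP}. We extend it by $\infty$ on $[\zeta,\infty)$ and call it the \emph{absorbed process} $\oZ$. If $Z_0=\infty$, then $\oZ\equiv\infty$. We write $\p_z$ when $Z_0=z$.

By a \emph{solution} we always mean an adapted c\`adl\`ag process $Z$ with values in $[0,\infty]$ such that, for all $t\geq0$,
\begin{equation}\label{csde}
\begin{split}
e^{-Z_t}=e^{-Z_0}&+\int_0^tG_{1,0}(Z_s)\,ds-\int_0^te^{-Z_s}\big(\sigma_D\sqrt{Z_s}\,dB^D_s+\sigma_EZ_s\,dB^E_s\big)\\
&+\int_0^t\!\!\iint\un_{\theta\leq Z_{s-}}e^{-Z_{s-}}(e^{-r}-1)\,\widetilde M^D(ds,d\theta,dr)\\
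&+\int_0^t\!\!\int\big(e^{-Z_{s-}(1+w)}-e^{-Z_{s-}}\big)\widetilde M^E(ds,dw).
\end{split}
\end{equation}
All the integrands are $0$ at $Z=\infty$. The process $\oZ$ is a solution, by It\^o's formula. We take the following result from \cite[Theorem 4.4]{BCM}.

\begin{thm}[Bansaye, Caballero, M\'el\'eard]\label{tight}
Under {\bf A1} and {\bf A2}, the sequence $(X^N)$ is tight in $\mathbb D([0,\infty),[0,\infty]\times\R)$. Every limit point is the law of a pair $(Z,Y)$, where $Z$ is a solution started from $Z_0$ for some noise.
\end{thm}

A solution jumps only through the non-decreasing maps $z\mapsto z+r\un_{\theta\leq z}$ and $z\mapsto z(1+w)$. In particular it never jumps to or from $\infty$. From any stopping time at which it is finite, it solves \eqref{sde} until it next reaches $\infty$. Put $a(z)=\sigma_D^2z+\sigma_E^2z^2$. The generator is $\cL f=\cL_0f+zg(z)f'$, where
\begin{align*}
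\cL_0f(z)&=(\alpha_D+\alpha_E)zf'(z)+\tfrac12a(z)f''(z)+z\int\big(f(z+r)-f(z)-r\un_{r\leq1}f'(z)\big)\nu_D(dr)\\
&\quad+\int\big(f(z(1+w))-f(z)-zw\un_{|w|\leq1/2}f'(z)\big)\nu_E(dw).
\end{align*}
If $f$ is $C^2$ and constant near infinity, It\^o's formula in \eqref{csde} shows that $f(Z_t)-\int_0^t\cL f(Z_s)ds$ is a martingale, with $\cL f(\infty)=0$. For a bounded $C^2$ function the same holds until $Z$ first exceeds a given finite level. Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\cL_0f(z)-z\int_{r>1}(f(z+r)-f(z))\,\nu_D(dr)\Big|\leq C\sup_{x\geq0}\big(|f(x)|+x|f'(x)|+(1+x)^2|f''(x)|\big).
\end{equation}

\subsection{General statements}

\begin{prop}\label{extremal}
For each $Z_0\in[0,\infty]$ there is a strong solution $\uZ$ such that $\uZ\leq Z\leq\oZ$ for every solution $Z$ with the same noise and initial value. Write $\uZ^\infty$ for $\uZ$ started from $\infty$. Then
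\begin{equation}\label{ratio}
\rr:=\lim_{y\to\infty}\frac{\E_y\int_0^\zeta e^{-t-\oZ_t}\,dt}{\E_y\int_0^\zeta e^{-t}\,dt}=\E\int_0^\infty e^{-t-\uZ^\infty_t}\,dt.
\end{equation}
\end{prop}

So $\rr>0$ if and only if some solution leaves $\infty$. We say that $\infty$ is \emph{accessible} if $\p_z(\zeta<\infty)>0$ for some finite $z$, and \emph{regular} if it is accessible and $\rr>0$. Both notions involve only the absorbed process.

\begin{thm}\label{main}
(i) If $\infty$ is not regular, then {\bf A1} and {\bf A2} imply $X^N\Rightarrow(\oZ,Y)$.

(ii) Suppose that $\infty$ is regular and $\p(Z_0>0)>0$. Then $\uZ$ and $\oZ$ have different laws. Given any environments satisfying {\bf A1} with $v_N=o(N)$, there are reproduction laws satisfying {\bf A2} for which $X^N\Rightarrow(\oZ,Y)$, others for which $X^N\Rightarrow(\uZ,Y)$, and others for which $X^N$ does not converge.
\end{thm}

Environments as in (ii) exist for every $Y$: take $v_N=\sqrt N$ and $E^N_0=\max(Y_{1/v_N},-1+1/N)$. Hence non-regularity is the weakest hypothesis on the coefficients under which {\bf A1} and {\bf A2} force convergence. In particular (i) contains Theorems 4.5 and 4.7 of \cite{BCM}. The next statement describes the regular case.

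\begin{thm}\label{reflected}
Suppose that $\rr>0$.

(i) $\uZ$ is the only solution started from $Z_0$ for which $\{t:Z_t=\infty\}$ has a.s.\ Lebesgue measure zero.

(ii) Let $Z$ be any solution started from $Z_0$, let $A_t=\int_0^t\un_{Z_s<\infty}ds$, and let $\tau$ be the right-continuous inverse of $A$. On an extension of the probability space, $(Z_{\tau_u})_{u<A_\infty}$ is the restriction to $[0,A_\infty)$ of a process with the law of $\uZ$.

(iii) Under {\bf A1} and {\bf A2}, we have $X^N\Rightarrow(\uZ,Y)$ if and only if, for every $t>0$,
\begin{equation}\label{sojourn}
\lim_{b\to\infty}\limsup_{N\to\infty}\int_0^t\p\big(Z^N_{[v_Ns]}>bN\big)\,ds=0.
\end{equation}
\end{thm}

\subsection{Proofs}

We prove here everything except Theorem \ref{main}(ii), which is postponed to Appendix \ref{examples}. The first lemma is proved in Appendix \ref{appcomp}.

\begin{lem}\label{comparison}
Let $g_1\leq g_2$ be interactions and let $Z$ be a solution for $g_2$. Let $U$ be a finite, non-negative, adapted c\`adl\`ag process on $[0,T)$, where $T$ is a stopping time. Suppose that $U$ follows \eqref{sde} with interaction $g_1$ and the same noise, except that it is also moved downwards at stopping times which do not accumulate in $[0,T)$. If $U_0\leq Z_0$, then $U\leq Z$ on $[0,T)$.
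\end{lem}

\begin{lem}\label{monotone}
Let $(Z^m)$ be a monotone sequence of solutions, driven by the same noise, for interactions $g_m$ such that $ze^{-z}(g_m(z)-g(z))\to0$ uniformly. Then $Z^m$ converges in $[0,\infty]$, uniformly on compact time intervals in probability, to a solution for $g$.
\end{lem}

\begin{proof}
The coefficients of \eqref{csde} are continuous functions of $z\in[0,\infty]$, if the jump coefficients are viewed in $L^2(d\theta\,\nu_D)$ and $L^2(\nu_E)$. They are therefore bounded. The drifts converge uniformly, and $Z^m_s$ converges for every $s$. By dominated convergence and Doob's inequality, the right-hand sides of \eqref{csde} converge in $L^2$, uniformly on compact intervals. The limit is c\`adl\`ag and satisfies \eqref{csde}.
\end{proof}

We use the following modifications of $g$, with $\chi_n(z)=\min(1,(z-n)^+)$:
\begin{equation}\label{gn}
g_n^-(z)=g(z)-\chi_n(z)(|g(z)|+z^3),\qquad g_n^+(z)=g(z)+\chi_n(z)|g(z)|.
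\end{equation}
Then $g_n^-\uparrow g$ and $g_n^+\downarrow g$, and both sequences satisfy the condition of Lemma \ref{monotone}.

\begin{proof}[Proof of Proposition \ref{extremal}]
A solution agrees with $\oZ$ up to $\zeta$, so it lies below $\oZ$. Let $Z^{(n)}$ be the absorbed process for $g_n^-$ started from $Z_0\wedge n$, and let $\cL_n$ be its generator.

We first check that $Z^{(n)}$ does not explode. For $f(z)=(1+z)^{-1/2}$, the bound \eqref{taylor} and the inequality $g_n^-(z)\leq-z^3$ for $z\geq n+1$ give $\cL_nf(z)\geq z^2-C$. Hence $\E\int_0^{t\wedge\zeta}(Z^{(n)}_s)^2ds<\infty$. On $\{\zeta\leq t\}$, all the stochastic integrals in \eqref{sde} therefore have finite limits at $\zeta$. The drift term is bounded above, since $g_n^-$ is. So $Z^{(n)}$ is bounded on $[0,\zeta)$, and this event is negligible.

By Lemma \ref{comparison}, $Z^{(n)}$ increases with $n$ and lies below every solution started at or above $Z_0$. By Lemma \ref{monotone}, $\uZ=\lim Z^{(n)}$ is a solution.

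Now take $Z_0=\infty$. Let $U^y$ start from $y$, follow \eqref{sde}, and restart from $y$ at each explosion. We apply Lemma \ref{comparison} between restarts. It gives $U^y\leq\uZ^\infty$, and also $Z^{(n)}\leq U^y$ on $[0,t]$ on the event $\{\sup_{[0,t]}Z^{(n)}\leq y\}$. Letting $y\to\infty$ and then $n\to\infty$, we get $U^y_t\to\uZ^\infty_t$ in probability. By renewal at the explosions, $\E\int_0^\infty e^{-t-U^y_t}dt$ is the ratio in \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $Z$ be a solution with $Z_0<\infty$. If $\infty$ is inaccessible, then $Z=\oZ$. If $\rr=0$, then $Z_{\zeta+\cdot}$ is a solution started from $\infty$ on $\{\zeta<\infty\}$, so it is constant, and again $Z=\oZ$. We conclude with Theorem \ref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflected}]
We use a standard time change; see \cite[Section II.7]{IW} and \cite[Chapter X]{J}. Let $\Gamma$ be a predictable set, $A^\Gamma_t=\int_0^t\un_\Gamma ds$, and $\tau^\Gamma$ the right-continuous inverse of $A^\Gamma$. Restrict the noise to $\Gamma$, read it at the times $\tau^\Gamma_u$, and continue it after $A^\Gamma_\infty$ with an independent copy. By the martingale characterizations of Brownian motion and Poisson measures, the result is again a noise. We call it the $\Gamma$-noise. Stochastic integrals over $\Gamma$ become stochastic integrals against the $\Gamma$-noise.

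\emph{Step 1: uniqueness.} Let $Z$ be a solution and $b>0$. Put
$$S_0=\inf\{t:Z_t\leq b\},\quad T_i=\inf\{t\geq S_i:Z_t>2b\},\quad S_{i+1}=\inf\{t\geq T_i:Z_t\leq b\},$$
and $\Gamma=\bigcup_i(S_i,T_i]$. On $[0,A^\Gamma_\infty)$ the process $U_u=Z_{\tau^\Gamma_u}$ is finite and $U_0\leq Z_0$. It follows \eqref{sde} with the $\Gamma$-noise, except for the downward moves from $Z_{T_i}$ to $Z_{S_{i+1}}$. By Lemma \ref{comparison}, it lies below the smallest solution started from $Z_0$ for the $\Gamma$-noise, which has the law of $\uZ$. Let $f(z)=1-e^{-z}$. Since $A^\Gamma_s\leq s$, and $\Gamma$ contains $\{Z\leq b\}$ up to countably many times,
$$\E\int_0^\infty e^{-s}f(Z_s)\un_{Z_s\leq b}\,ds\leq\E\int_0^{A^\Gamma_\infty}e^{-u}f(U_u)\,du\leq\E\int_0^\infty e^{-u}f(\uZ_u)\,du.$$
If $Z$ spends no time at $\infty$, we let $b\to\infty$. Since $Z\geq\uZ$ and $f$ is strictly increasing, we get $Z=\uZ$.

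\emph{Step 2: erasing the time at infinity.} Let $Z$ be a solution and take $\Gamma=\{Z_-<\infty\}$, so that $A^\Gamma=A$. The integrands of \eqref{csde} vanish outside $\Gamma$, and $Z=Z_-=\infty$ on the intervals of constancy of $A$. Hence $Z_{\tau_\cdot}$ starts from $Z_0$ and satisfies \eqref{csde} on $[0,A_\infty)$ with the $\Gamma$-noise. It spends no time at $\infty$.

Apply this to $Z=\uZ$. Since $\rr>0$, there are $t_0,\varepsilon>0$ such that, with positive probability, $\uZ^\infty$ is finite for a time at least $\varepsilon$ during $[0,t_0]$. By Lemma \ref{comparison}, each $Z^{(n)}_{kt_0+\cdot}$, and thus $\uZ_{kt_0+\cdot}$, lies below the copy of $\uZ^\infty$ driven by the noise shifted by $kt_0$. The Borel--Cantelli lemma gives $A_\infty=\infty$ a.s. So the $\Gamma$-noise admits a solution which spends no time at $\infty$. Its smallest solution has the same property, and has the law of $\uZ$. With Step 1 this proves (i).

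For a general $Z$, the right-hand side of \eqref{csde} converges as $t\to\infty$ on $\{A_\infty<\infty\}$, and the limit of $Z_t$ must be $\infty$. On this event we continue $Z_{\tau_\cdot}$ after $A_\infty$ by the smallest solution started from $\infty$. This yields a solution which spends no time at $\infty$, and (ii) follows from (i).

\emph{Step 3.} If $X^N\Rightarrow(Z,Y)$ along a subsequence, the limit points of the integral in \eqref{sojourn} along it lie between $\int_0^t\p(Z_s>b)ds$ and $\int_0^t\p(Z_s\geq b)ds$. Thus (iii) follows from (i) and Theorem \ref{tight}.
\end{proof}

We end with a criterion for leaving infinity.

\begin{lem}\label{return}
Suppose that a bounded non-increasing $C^2$ function $f$ satisfies $\cL f\geq\delta>0$ on some $[z_0,\infty)$. Then $\rr>0$.
\end{lem}

\begin{proof}
Since $g_n^-\leq g$ and $f'\leq0$, we have $\cL_nf\geq\delta$ on $[z_0,\infty)$. So the process $Z^{(n)}$ started from $n$ enters $[0,z_0]$ after a time of mean at most $2\|f\|_\infty/\delta$. It does so by time $4\|f\|_\infty/\delta$ with probability at least $1/2$. By Lemma \ref{monotone}, $\uZ^\infty$ takes finite values with positive probability.
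\end{proof}

\section{Arbitrary interaction: a test on the reproduction}\label{sectail}

Recall $\cV$ from \eqref{test1}. The function $\vartheta(z)=\cV(z)/z$ is non-increasing and $z^2\vartheta(z)$ is non-decreasing. In particular $\cV(z')/\cV(z)\in[1/2,2]$ for $z\leq z'\leq2z$, and \eqref{test1} is equivalent to $\sum_k\cV(2^k)^{-1/2}=\infty$.

\begin{thm}\label{tail}
Fix $\alpha_D,\sigma_D,\nu_D$ and the environment $Y$.

(i) If \eqref{test1} holds, then $\infty$ is not regular, whatever the interaction. Hence {\bf A1} and {\bf A2} imply $X^N\Rightarrow(\oZ,Y)$.

(ii) If \eqref{test1} fails, then $\infty$ is regular for some interaction with $g(z)=O(z^{3/2})$.
\end{thm}

Condition \eqref{test1} holds when $\int_1^\infty r\,\nu_D(dr)<\infty$, because $\cV$ is then bounded. If $\nu_D((r,\infty))\asymp(\log r)^\beta/r$ with $\beta\geq0$, then $\cV(z)\asymp(\log z)^\beta$, and \eqref{test1} means $\beta\leq2$. The CSBP itself explodes as soon as $\beta>0$.

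\subsection{A level crossing inequality}

Let $h(z)=\E_z(e^{-\zeta})$ for $z\in[0,\infty]$, so that $h(\infty)=1$.

\begin{lem}\label{hcont}
If $\infty$ is accessible, then $h$ is non-decreasing and continuous on $[0,\infty]$.
\end{lem}

\begin{proof}
Monotonicity comes from Lemma \ref{comparison}. Let $T_b$ be the first passage time of $\oZ$ above $b$. Then $T_b\uparrow\zeta$, and $b\leq\oZ_{T_b}<\infty$ on $\{T_b<\infty\}$. By the strong Markov property,
\begin{equation}\label{hb}
h(b)\,\E_z(e^{-T_b})\leq h(z)\leq h(\infty-)\,\E_z(e^{-T_b}),\qquad z<\infty.
\end{equation}
Choosing $z$ with $h(z)>0$ and letting $b\to\infty$, we get $h(\infty-)=1$.

Let $z_m\to z<\infty$ monotonically. By Lemma \ref{monotone}, the absorbed processes started from $z_m$ converge locally uniformly to a solution started from $z$. Let $\zeta$ be the first time at which this solution is infinite. Up to events of vanishing probability, the $m$-th process is bounded on $[0,t]$ when $t<\zeta$. This gives $\limsup h(z_m)\leq h(z)$. Likewise it exceeds $b$ at time $\zeta$ when $\zeta<\infty$. With \eqref{hb}, this gives $\liminf h(z_m)\geq h(b)h(z)$. It remains to let $b\to\infty$.
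\end{proof}

\begin{prop}\label{cross}
Suppose that $\infty$ is accessible, and let $Z$ be a solution with $Z_0=\infty$. On $[0,\infty)$, let $\eta$ be the Stieltjes measure of $h$, and let $\pi(dy)=\int_0^\infty e^{-t}\p(Z_t\in dy)\,dt$. Write $\pi'$ for the density of the absolutely continuous part of $\pi$. For almost every $z>0$,
\begin{equation}\label{key}
h(z)\,\pi([0,z))\leq a(z)h'(z)\pi'(z)+J^D(z)+J^E(z),
\end{equation}
where
\begin{align*}
J^D(z)&=\iiint\un_{\{y<z<x\leq y+r\}}\,y\,\pi(dy)\,\eta(dx)\,\nu_D(dr),\\
J^E(z)&=\iiint\big(\un_{\{y<z<x\leq y(1+w)\}}+\un_{\{y(1+w)\leq x<z\leq y\}}\big)\pi(dy)\,\eta(dx)\,\nu_E(dw).
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: a balance identity.} Put $H=h(Z)$ and $D_t=\inf\{s\geq t:Z_s=\infty\}$. For every finite stopping time $S$ we have $e^{-S}H_S=\E(e^{-D_S}\,|\,\mathcal F_S)$. So $e^{-t}H_t$ is a bounded supermartingale, c\`adl\`ag by Lemma \ref{hcont}. The martingale in its Doob--Meyer decomposition is thus bounded in $L^2$. The compensator does not increase between an entrance of $Z$ in $[0,z)$ and the next passage above $z+1$, since $D$ is constant there. These intervals cover $\{Z_-<z\}$. Hence
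$$\E\int_0^\infty e^{-t}\un_{Z_{t-}<z}\,dH_t=\int_{[0,z)}h\,d\pi.$$
Let $P=(h(z)-H)^+$ and $Q=(H-h(z))^+=P+H-h(z)$. Since $P_0=0$, integration by parts gives
$$\E\int_0^\infty e^{-t}dP_t=\int_{[0,z)}(h(z)-h)\,d\pi.$$
Adding the two identities,
\begin{equation}\label{balance}
h(z)\,\pi([0,z))=\E\int_0^\infty e^{-t}\big(\un_{Z_{t-}\geq z}\,dP_t+\un_{Z_{t-}<z}\,dQ_t\big).
\end{equation}

\emph{Step 2: the jumps.} We use Tanaka's formula and the occupation formula for c\`adl\`ag semimartingales \cite[Section IV.7]{Pr}. Let $R\geq0$ be a semimartingale with local time $\Lambda^0(R)$ at $0$, and let $\Gamma\subset\{R_-=0\}$ be predictable. Tanaka's formula gives
$$\int_0^t\un_\Gamma\,dR=\sum_{0<s\leq t}\un_\Gamma(s)R_s+C^\Gamma_t(R),\qquad C^\Gamma(R)=\frac12\int_0^\cdot\un_\Gamma\,d\Lambda^0(R).$$
This applies to $P$ with $\Gamma_1=\{Z_-\geq z\}$ and to $Q$ with $\Gamma_2=\{Z_-<z\}$. A jump of $Z$ from $y<z$ to $y'$ contributes $\eta((z,y'])$ to the sums. A jump from $y\geq z$ to $y'$ contributes $\eta([y',z))$. By the compensation formula, the total contribution of the sums to \eqref{balance} is $J^D(z)+J^E(z)$.

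\emph{Step 3: the continuous parts.} We compare local times, as is often done in uniqueness proofs; see for instance \cite{BBO}. The map $R\mapsto C^\Gamma(R)$ is additive, and $C^\Gamma(R)$ is non-decreasing. So $dC^\Gamma(R_1)\leq dC^\Gamma(R_2)$ whenever $0\leq R_1\leq R_2$ and $\Gamma\subset\{R_{2-}=0\}$. Moreover $C^\Gamma(R^3)=0$, by It\^o's formula.

Fix $b>0$, and let $f$ be $C^2$, non-decreasing, equal to the identity on $[0,b]$ and constant near infinity. Let $z<b$ be a point where $h$ is differentiable, and let $K>h'(z)$. Put $R_1=(z-f(Z))^+$ and $R_2=(f(Z)-z)^+$. For a large enough constant $K'$,
$$P\leq KR_1+K'R_1^3,\qquad Q\leq KR_2+K'R_2^3.$$
By Tanaka's formula again,
$$dC^{\Gamma_1}(P)\leq\tfrac K2\,d\Lambda^{-z}(-f(Z)),\qquad dC^{\Gamma_2}(Q)\leq\tfrac K2\,d\Lambda^{z}(f(Z)).$$
The continuous part of the quadratic variation of $f(Z)$ has density $a(Z)$ on $\{Z<b\}$. The occupation formula then yields the equality of measures
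$$\Big(\E\int_0^\infty e^{-t}d\Lambda^z_t(f(Z))\Big)\,dz=a(z)\,\pi(dz)\quad\text{on }(0,b),$$
and the same equality for $\Lambda^{-z}(-f(Z))$. So, for almost every $z<b$, the continuous parts contribute at most $Ka(z)\pi'(z)$ to \eqref{balance}. Let $K\downarrow h'(z)$ and $b\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{tail}(i)}

Suppose that $\infty$ is regular, and apply Proposition \ref{cross} to $\uZ^\infty$. Both $\pi$ and $\eta$ have mass at most $1$, and $\pi\neq0$. We must show that $\sum_k\cV(2^k)^{-1/2}<\infty$. For $k\geq0$ put $I_k=[2^{k-1},2^{k+2}]$ and
$$p_k=2^{-k}\int_{[0,2^{k+2}]}y\,\pi(dy),\qquad q_k=\frac1{\vartheta(2^k)}\int_{[2^{k-1},\infty)}\vartheta(x)\,\eta(dx).$$
Then $\sum_kp_k\leq8$, $\pi(I_k)\leq2p_k$ and $\eta(I_k)\leq16q_k$.

\emph{Step 1: choice of a level.} Apply the weak-type Hardy--Littlewood maximal inequality to the restrictions of $\pi$ and $\eta$ to $I_k$. There is an absolute constant $C$ such that, for $z$ in a subset of $[2^k,2^{k+1}]$ of positive measure and for all $s>0$,
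\begin{equation}\label{max}
\pi(I_k\cap[z-s,z+s])\leq C2^{-k}p_ks,\qquad\eta(I_k\cap[z-s,z+s])\leq C2^{-k}q_ks.
\end{equation}
We pick such a $z$ at which \eqref{key} holds and at which $h'$ and $\pi'$ are the derivatives of $\eta$ and $\pi$. Since $a(z)\leq C4^k$, the first term of \eqref{key} is at most $Cp_kq_k$.

Consider $J^D(z)$. If $r\leq2^{k-1}$, both $x$ and $y$ lie in $I_k\cap[z-r,z+r]$. By \eqref{max}, these $r$ contribute at most
$$C2^{-k}p_kq_k\int_{r\leq2^{k-1}}r^2\,\nu_D(dr)\leq C\cV(2^k)p_kq_k.$$
If $r>2^{k-1}$, then $x\leq y+r\leq5r$. As $\nu_D([x/5,\infty))\leq26\,\vartheta(x)$, these $r$ contribute at most
$$26\int_{y<z}y\,\pi(dy)\int_{x>z}\vartheta(x)\,\eta(dx)\leq26\,\cV(2^k)p_kq_k.$$

Consider $J^E(z)$. If $|w|\leq1/2$, both $x$ and $y$ lie in $I_k$, within distance $2|w|z$ of $z$. By \eqref{max}, these $w$ contribute at most $Cp_kq_k$. The other $w$ contribute at most
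$$\nu_E(\{|w|>1/2\})\big(\eta([z,\infty))+\pi([z,\infty))\big),$$
which tends to $0$ as $k\to\infty$.

The left-hand side of \eqref{key} tends to $\pi([0,\infty))>0$. Therefore $\cV(2^k)p_kq_k\geq\delta$ for large $k$, and
\begin{equation}\label{pq}
\cV(2^k)^{-1/2}\leq C(p_k+q_k)\qquad\text{for large }k.
\end{equation}

\emph{Step 2: summation.} The $q_k$ need not be summable, so we select some scales. Let $\mathcal K$ be the set of $k\geq0$ such that $2^{k/2}\vartheta(2^k)\leq2^{i/2}\vartheta(2^i)$ for all $0\leq i\leq k$. Given $x\geq1/2$, let $k$ be the largest element of $\mathcal K$ with $2^{k-1}\leq x$. Then $\vartheta(x)\leq4\vartheta(2^k)$, and
$$\sum_{i\in\mathcal K,\ 2^{i-1}\leq x}\frac{\vartheta(x)}{\vartheta(2^i)}\leq4\sum_{i\leq k}2^{-(k-i)/2}\leq C.$$
Integrating against $\eta$ gives $\sum_{k\in\mathcal K}q_k<\infty$. By \eqref{pq}, $\sum_{k\in\mathcal K}\cV(2^k)^{-1/2}<\infty$.

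Finally, let $j\geq0$ and let $k$ be the largest element of $\mathcal K\cap[0,j]$. The minimum of $2^{i/2}\vartheta(2^i)=2^{-i/2}\cV(2^i)$ over $0\leq i\leq j$ is attained at $k$. So $\cV(2^j)^{-1/2}\leq2^{-(j-k)/4}\cV(2^k)^{-1/2}$, and the full series converges. \qed

\subsection{Proof of Theorem \ref{tail}(ii)}\label{construction}

Suppose that the integral in \eqref{test1} is finite. Then $\cV(z)\to\infty$. Let $\phi$ be a smooth decreasing function on $[0,\infty)$ with
$$\phi(z)=\int_z^\infty\frac{dx}{x\sqrt{\cV(x)}}\qquad\text{for }z\geq1.$$
Differentiation under the integral gives $|z\cV'|+|z^2\cV''|\leq C\cV$. So $z^i\phi^{(i)}(z)$ is bounded for $i=0,\dots,3$, and $\cL_0\phi$ is $C^1$ on $[1,\infty)$. We choose the interaction which makes $\phi$ harmonic:
\begin{equation}\label{gdef}
g(z)=\sqrt{\cV(z)}\,\cL_0\phi(z)\quad(z\geq1),\qquad g(z)=g(1)\quad(z\leq1).
\end{equation}
It is locally Lipschitz, and $g(z)=O(z^{3/2})$ by \eqref{taylor} and $\cV(z)=O(z)$. On $[1,\infty)$ we have $\cL\phi=0$ and $\phi(z)-\phi(z+r)\geq\delta\min(1,r/z)\cV(z)^{-1/2}$. Hence
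$$\cL(\phi^2)(z)=\cL(\phi^2)(z)-2\phi(z)\cL\phi(z)\geq z\int(\phi(z+r)-\phi(z))^2\nu_D(dr)\geq\delta^2\,\frac{\cV(z)-1}{\cV(z)}.$$
So $\cL(\phi^2)\geq\delta^2/2$ on some $[z_0,\infty)$ with $z_0\geq1$. Lemma \ref{return} gives $\rr>0$.

Start $\oZ$ from $z>z_0$ and let $T$ be its entrance time in $[0,z_0]$. The bound on $\cL(\phi^2)$ gives $\E_z(T\wedge\zeta)<\infty$. The bounded martingale $\phi(\oZ_{t\wedge T})$ gives $\p_z(T<\infty)\leq\phi(z)/\phi(z_0)<1$. Thus $\p_z(\zeta<\infty)>0$. \qed

\section{Arbitrary reproduction: tests on the competition}\label{seccomp}

\subsection{The critical strength of competition}

\begin{thm}\label{comp}
Fix the environment $Y$ and a non-decreasing function $\kappa:[0,\infty)\to[1,\infty)$.

(i) If \eqref{test2} holds and $g\geq-\kappa$ near infinity, then $\infty$ is not regular, whatever $\alpha_D,\sigma_D,\nu_D$. Hence {\bf A1} and {\bf A2} imply $X^N\Rightarrow(\oZ,Y)$.

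(ii) If \eqref{test2} fails, there are a measure $\nu_D$ and an interaction $g$, with $g\geq-\kappa$ near infinity, for which $\infty$ is regular.
\end{thm}

Taking $\kappa$ constant, we see that {\bf A3} is never needed for cooperative or bounded interactions. This includes every explosive CSBP in a L\'evy environment.

\begin{proof}[Proof of (i)]
Suppose that $\infty$ is regular and that $g\geq-\kappa$ near infinity. Put $m(x)=\int_{r>1}(r\wedge x)\,\nu_D(dr)$. We first show that
\begin{equation}\label{km}
3\kappa(b)>m(\sqrt b)\qquad\text{for all large }b.
\end{equation}
For $b\geq1$ let $f_b(z)=((1-z/b)^+)^3$. For $z<b$ write $s=1-z/b$. Then $f_b(z)-f_b(z+r)\geq s^2\min(s,r/b)$, and $g(z)\geq-\kappa(b)-C$. By \eqref{taylor}, with $C$ independent of $b$,
$$\cL f_b(z)\leq C+\frac zb\,s^2\big(3\kappa(b)-m(sb)\big)\quad(z<b),\qquad\cL f_b(z)\leq C\quad(z\geq b).$$
Suppose that $3\kappa(b)\leq m(\sqrt b)$ along a sequence $b\to\infty$. The term involving $s$ is then non-positive when $s\geq b^{-1/2}$. Otherwise it is at most $m(\sqrt b)/b\leq\nu_D((1,\infty))$. So the functions $\cL f_b$ are uniformly bounded above along the sequence. They also tend to $0$ pointwise on $[0,\infty]$. By Fatou's lemma,
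$$\p(\uZ^\infty_t<\infty)=\lim_b\E f_b(\uZ^\infty_t)=\lim_b\E\int_0^t\cL f_b(\uZ^\infty_u)\,du\leq0.$$
This contradicts $\rr>0$ and proves \eqref{km}.

By Theorem \ref{tail}(i), the numbers $\varepsilon_n=\sum_{2^{n-1}<j\leq2^n}\cV(2^j)^{-1/2}$ are summable. H\"older's inequality gives
$$\sum_{j\leq2^n}\cV(2^j)\geq8^{n-1}\varepsilon_n^{-2}.$$
On the other hand, $\sum_{j=0}^k\min(2^j,r^22^{-j})$ is at most $2r^2$ for $r\leq1$ and at most $4(r\wedge2^k)$ for $r>1$. Hence $\sum_{j\leq k}\cV(2^j)\leq k+C+4m(2^k)$. With $b_n=2^{2^{n+1}}$, these two bounds and \eqref{km} give $\kappa(b_n)\geq\delta8^n\varepsilon_n^{-2}$ for large $n$. The part of the integral in \eqref{test2} over $[b_n,b_{n+1}]$ is then at most $C8^{n/2}\kappa(b_n)^{-1/2}\leq C\varepsilon_n$. So \eqref{test2} fails.
\end{proof}

\begin{proof}[Proof of (ii)]
As $\kappa$ is monotone and \eqref{test2} fails, the numbers $u_n=8^{n/2}\kappa(\exp2^n)^{-1/2}$ are summable. Choose a positive summable sequence $(w_n)$ with $u_n=o(w_n)$. Replacing $w_n$ by $\sum_i2^{-|n-i|}w_i$, we may assume that $w_{n+1}/w_n\in[1/2,2]$. Define $\lambda$ on $[1,\infty)$ by $\lambda(2^n)=4^n/w_n^2$, interpolating by a power function on each $[2^n,2^{n+1}]$. Then $\lambda$ is non-decreasing, $\lambda(x)/x^4$ is non-increasing, and
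$$\int_1^\infty\lambda(x)^{-1/2}dx<\infty,\qquad x\lambda(x)=o(\kappa(e^x)).$$
Take $\nu_D(dr)=\lambda(\log r)\,r^{-2}\un_{r\geq e}\,dr$. For $z\geq e$ and $u\geq1$ we have $\lambda(\log(zu))\leq(1+\log u)^4\lambda(\log z)$. Splitting the integrals at $r=z$, we obtain
$$\cV(z)\asymp\lambda(\log z),\qquad z\int\log(1+r/z)\,\nu_D(dr)\leq C\lambda(\log z)\log z.$$
So \eqref{test1} fails, and the interaction \eqref{gdef} makes $\infty$ regular. Moreover $\phi(z)-\phi(z+r)\leq C\log(1+r/z)\,\cV(z)^{-1/2}$. By \eqref{taylor} and \eqref{gdef}, $g(z)\geq-C\lambda(\log z)\log z$ for $z\geq e$. Hence $g\geq-\kappa$ near infinity.
\end{proof}

\subsection{Application to logistic competition}

Without environment and for $g(z)=-cz$, the test below is due to Foucart \cite{F}. We show that it is unchanged by any L\'evy environment. Our test functions come from his Laplace duality.

\begin{thm}\label{logistic}
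Suppose that $g(z)+cz$ is bounded for some $c>0$. Put
$$s(x)=\exp\Big(-\int_x^1\frac{\gamma^D_u}{cu}\,du\Big),\qquad\mathcal E=\int_0^1\frac{s(x)}x\,dx.$$
Whatever the environment, $\infty$ is inaccessible if $\mathcal E=\infty$ and regular if $\mathcal E<\infty$. Thus {\bf A1} and {\bf A2} determine the limit if and only if $\mathcal E=\infty$.
\end{thm}

\begin{proof}
Let $f(z)=(1+z)^{-1/2}$. Then $zg(z)f'(z)\sim c\sqrt z/2$, while
$$z\int_{r>1}(f(z)-f(z+r))\,\nu_D(dr)\leq zf(z)\int_{r>1}\min(1,r/z)\,\nu_D(dr)=o(\sqrt z).$$
By \eqref{taylor} and Lemma \ref{return}, $\rr>0$. It remains to study accessibility.

Let $\cL_*$ be the generator with interaction $-cz$ and no environment. A direct computation gives
$$\cL_*(e^{-x\,\cdot})(z)=\big(cx\,\partial_x^2+\gamma^D_x\,\partial_x\big)e^{-xz}=\frac{cx}{s(x)}\,\partial_x\big(s(x)\,\partial_xe^{-xz}\big).$$
By concavity, $\gamma^D_u/u\geq\gamma^D_1$ on $(0,1]$. So $s$ is bounded, $s'$ is integrable, and $s(0+)$ exists. For a bounded function $k\geq0$, put
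$$F(z)=\int_0^1(1-e^{-xz})\,k(x)\,\frac{s(x)}{cx}\,dx.$$
Since $\int_{r>1}(1-e^{-xr})\nu_D(dr)=\gamma^D_x+O(x)$ and $s'$ is integrable, Fubini's theorem applies:
\begin{equation}\label{LF}
\cL_*F(z)=\int_0^1k(x)\,\partial_x\big(s(x)\,\partial_x(1-e^{-xz})\big)\,dx.
\end{equation}
The function $F$ is non-decreasing, $|F''|$ is non-increasing, $zF'\leq F$ and $z^2|F''|\leq2F$. Hence, if the environmental jumps $w>1/2$ are removed, $|\cL F-\cL_*F|\leq C_0F$ with $C_0$ independent of $k$. The removed jumps only add a non-negative term to $\cL F$.

Suppose that $\mathcal E=\infty$, and take $k=1$. Then $F(z)\to\infty$, and \eqref{LF} gives $\cL_*F(z)=ze^{-z}-s(0+)z\leq1$. Without the jumps $w>1/2$ we have $\cL F\leq1+C_0F$, so there is no explosion. These jumps occur at isolated times, and restoring them does not create one.

Suppose that $\mathcal E<\infty$. Then $s(0+)=0$ and $F$ is bounded. Take $k(x)=(\sqrt\varepsilon-\sqrt x)^+$, with $\varepsilon<1$ so small that $\gamma^D\leq c/4$ on $[0,\varepsilon]$. On $(0,\varepsilon)$,
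$$cxk''+\gamma^D_xk'=\Big(\frac c4-\frac{\gamma^D_x}2\Big)x^{-1/2}\geq\frac c{8\varepsilon}\,k.$$
Integrate by parts twice in \eqref{LF}. The only boundary term is $-k'(\varepsilon-)s(\varepsilon)(1-e^{-\varepsilon z})\geq0$, so $\cL_*F\geq\frac c{8\varepsilon}F$. For small $\varepsilon$ we get $\cL F\geq F$. Thus $e^{-t}F(\oZ_t)$ is a submartingale until $\zeta$, and $0<F(z)\leq\|F\|_\infty h(z)$ for $z>0$.
\end{proof}

\section{Perspectives}\label{persp}

Theorem \ref{main} is an equivalence for every choice of coefficients, but the condition is stated through $\zeta$ and the limit \eqref{ratio}. We have no closed-form test for an arbitrary pair $(g,\nu_D)$ outside the scope of Theorems \ref{tail}, \ref{comp} and \ref{logistic}. None of these three tests involves the environment, and we do not know whether the environment can ever affect regularity. In the regular case, Theorem \ref{reflected} reduces the description of a limit point to the time that it spends at infinity. We have not determined which such delays can be produced by chains satisfying {\bf A2}.

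\section{Appendix}

\subsection{Proof of Lemma \ref{comparison}}\label{appcomp}

The local part of the proof is the Yamada--Watanabe argument, in the form used for jump equations in \cite{FL,DL}. Let $S=\inf\{t<T:U_t>Z_t\}$. The jump maps are non-decreasing and fix $\infty$, and the additional moves of $U$ go downwards. So $U_S\leq Z_S$ on $\{S<T\}$. By right-continuity, $U_S=Z_S<\infty$.

We work on $\{S<T,\ U_S\leq b\}$. Let $S'>S$ be the minimum of $T$ and of the first time after $S$ at which one of the following happens: $U$ is moved; $U$ or $Z$ exceeds $b+1$; $M^D$ has an atom with $r>1$ and $\theta\leq b+1$; $M^E$ has an atom with $|w|>1/2$. Let $\Delta$ be the process $U-Z$ from time $S$ on, stopped at $S'$, with any such move or atom at $S'$ omitted. Its jumps do not change its sign.

Choose $C^2$ functions $\varphi_k$, vanishing on $(-\infty,0]$, with $0\leq\varphi_k'\leq1$, $0\leq\varphi_k''(x)\leq1/(kx)$ for $x>0$, and $\varphi_k(x)\to x^+$. In It\^o's formula for $\varphi_k(\Delta)$, the finite variation terms vanish when $\Delta\leq0$. When $\Delta>0$, the first-order term is at most $C\Delta$, because $g_1\leq g_2$ and $g_2$ is locally Lipschitz. The Brownian, reproduction and environmental second-order terms are at most
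$$\frac{\sigma_D^2+\sigma_E^2\Delta}{2k},\qquad\frac1{2k}\int_{r\leq1}r^2\nu_D(dr),\qquad\frac\Delta k\int_{|w|\leq1/2}w^2\nu_E(dw).$$
Letting $k\to\infty$ and using Gronwall's lemma, we get $\Delta^+=0$. So $U\leq Z$ on $[S,S')$, which contradicts the definition of $S$. As $b$ is arbitrary, $\p(S<T)=0$. \qed

\subsection{Reproduction laws with a prescribed limit}\label{examples}

\begin{lem}\label{models}
Assume {\bf A1} with $v_N=o(N)$. For every $(\alpha_D,\sigma_D,\nu_D)$ and every interaction $g$, there are reproduction laws satisfying {\bf A2}.
\end{lem}

\begin{proof}
It is enough to obtain the convergence in {\bf A2} uniformly on compact sets. Indeed it then holds uniformly on $[0,a_N]$, for all $j$ and $\ell$, if $a_N\to\infty$ slowly enough. We redefine $L^N(n,w)=1$ for $n>Na_N$, and {\bf A2} follows because $G_{j,\ell}$ vanishes at infinity.

Every $\gamma^D$ is a pointwise limit of functions $\alpha u+\int(1-e^{-ur})\nu(dr)$ with $\alpha\in\R$ and $\nu$ finite. By a diagonal argument we may assume that $\gamma^D$ has this form. Let $L^N(n,w)$ be the sum of two independent variables. The first is Poisson with mean $(1+w)\exp((\alpha+g(n/N))/v_N)$. The second is compound Poisson, with intensity the image of $\nu/(Nv_N)$ under $r\mapsto[Nr]$. Put $x=jz(1+w)$ and $\beta_j=\int(1-e^{-jr})\nu(dr)$. Since $1/N=o(1/v_N)$,
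\begin{align*}
\E\big(e^{-jL^N(Nz,w)/N}\big)^{Nz}&=\exp\Big(-x-\frac{x(\alpha+g(z)+o(1))+z(\beta_j+o(1))}{v_N}\Big)\\
&=e^{-x}\Big(1-\frac{x(\alpha+g(z))+z\beta_j}{v_N}\Big)+o(1/v_N),
\end{align*}
uniformly for $w>-1$ and bounded $z$. Subtract $e^{-jz}$, multiply by $v_Ne^{-\ell w}$, and integrate against the law of $E^N_0$, which tends to $0$ in probability. The expression in {\bf A2} becomes
$$e^{-jz}\,v_N\E\big(e^{-(jz+\ell)E^N_0}-e^{-\ell E^N_0}\big)-e^{-jz}\big(jzg(z)+z\gamma^D_j\big)+o(1).$$
By {\bf A1}, $v_N\E(1-e^{-uE^N_0})\to\gamma^E_u$. This convergence is locally uniform in $u\geq0$, since the functions are concave and the limit is continuous. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The results of Sections \ref{sectail} and \ref{seccomp} on regularity did not use this statement, so we may apply them. By Theorem \ref{tail}(i), $\nu_D$ has unbounded support. Hence $\p_z(T_b<\infty)>0$ for all $z>0$ and all $b$, and \eqref{hb} gives $h(z)>0$ for all $z>0$. So $\oZ$ spends an infinite time at $\infty$ with positive probability. By Theorem \ref{reflected}(i), its law differs from that of $\uZ$.

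Recall \eqref{gn}, and let $Z^{n,\pm}$ be the absorbed processes for $g_n^\pm$ started from $Z_0$. For $g_n^-$ the boundary is inaccessible, and $Z^{n,-}\uparrow\uZ$ as in the proof of Proposition \ref{extremal}. For $g_n^+$, which is non-negative near infinity, the boundary is not regular by Theorem \ref{comp}(i). By Lemmas \ref{comparison} and \ref{monotone}, $Z^{n,+}$ decreases to a solution which dominates $\oZ$, and is therefore equal to $\oZ$. Both convergences are locally uniform in probability.

Fix a sign. For each $n$, Lemma \ref{models} provides reproduction laws $(L^{N,n})_N$ satisfying {\bf A2} for $g_n^\pm$. By Theorem \ref{main}(i), the corresponding chains converge to $(Z^{n,\pm},Y)$. Take $L^N=L^{N,n(N)}$, where $n(N)\to\infty$ slowly enough. Since $ze^{-z}(g_n^\pm-g)\to0$ uniformly, {\bf A2} holds for $g$. The chains converge to $(\uZ,Y)$ for the sign $-$, and to $(\oZ,Y)$ for the sign $+$. Using one sign for even $N$ and the other for odd $N$ gives a sequence which satisfies {\bf A2} and does not converge.
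\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} V. Bansaye, M.-E. Caballero and S. M\'el\'eard. Scaling limits of population and evolution processes in random environment. \emph{Electron. J. Probab.} 24 (2019). arXiv:1802.02362.

\bibitem{BS} V. Bansaye and F. Simatos. On the scaling limits of Galton--Watson processes in varying environments. \emph{Electron. J. Probab.} 20 (2015), no. 75.

\bibitem{BBO} M. Benabdallah, S. Bouhadou and Y. Ouknine. On semimartingale local time inequalities and applications in SDE's. arXiv:1108.4003.

\bibitem{DL} D. A. Dawson and Z. Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40 (2012), 813--857.

\bibitem{DP} I. Dram\'e and E. Pardoux. Approximation of a generalized continuous-state branching process with interaction. \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{F} C. Foucart. Continuous-state branching processes with competition: duality and reflection at infinity. \emph{Electron. J. Probab.} 24 (2019). arXiv:1711.06827.

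\bibitem{FR} C. Foucart and F. Rebotier. Continuous-state branching processes with L\'evy--Khintchine drift-interaction: Laplace duality and Fellerian extensions. arXiv:2605.06488.

\bibitem{FL} Z. Fu and Z. Li. Stochastic equations of non-negative processes with jumps. \emph{Stochastic Process. Appl.} 120 (2010), 306--330.

\bibitem{GH} M. Gradinaru and T. Haugomat. L\'evy-type processes: convergence and discrete schemes. arXiv:1707.02889.

\bibitem{Grim} A. Grimvall. On the convergence of sequences of branching processes. \emph{Ann. Probab.} 2 (1974), 1027--1045.

\bibitem{HLX} H. He, Z. Li and W. Xu. Continuous-state branching processes in L\'evy random environments. \emph{J. Theoret. Probab.} 31 (2018). arXiv:1601.04808.

\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland, 1989.

\bibitem{J} J. Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Math. 714, Springer, 1979.

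\bibitem{Kurtz} T. G. Kurtz. Diffusion approximations for branching processes. In \emph{Branching Processes}, Adv. Probab. Related Topics 5, 269--292. Dekker, 1978.

\bibitem{Lamp} J. Lamperti. The limit of a sequence of branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 7 (1967), 271--288.

\bibitem{LP} H. Leman and J. C. Pardo. Extinction time of logistic branching processes in a Brownian environment. \emph{ALEA} 18 (2021).

\bibitem{MZ} R. Ma and X. Zhou. Explosion of continuous-state branching processes with competition in L\'evy environment. arXiv:2205.07415.

\bibitem{PP} S. Palau and J. C. Pardo. Branching processes in a L\'evy random environment. \emph{Acta Appl. Math.} 153 (2018), 55--79.

\bibitem{Pr} P. Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.

\bibitem{Reb} F. Rebotier. On the coming down from infinity of continuous-state branching processes with drift-interaction. arXiv:2510.05958.

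\end{thebibliography}
\end{document}
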